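\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qp}{\mathbb{Q}_{+}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ent}{Ent}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On G\'al's extremal problem for GCD sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

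\begin{abstract}
Let $\Gamma_\alpha(N)$ be the supremum of $N^{-1}\sum_{m,n\in M}(\gcd(m,n)/\lcm(m,n))^{\alpha}$ over all sets $M$ of $N$ positive integers. The sharp constant in its growth is known for $\alpha=1$ and, on the logarithmic scale, for $\alpha=1/2$. We treat all remaining exponents in $(0,1)$. For $0<\alpha<1/2$ we prove that $\Gamma_\alpha(N)$ is asymptotic to a constant times $N^{1-2\alpha}(\log N)^{2\alpha}$, and we express the constant as a product over primes. This determines the power of the logarithm left open by Bondarenko, Hilberdink and Seip (2016). For $1/2<\alpha<1$ we prove that $\log\Gamma_\alpha(N)\sim C_\alpha(\log N)^{1-\alpha}/(\log\log N)^{\alpha}$ and identify $C_\alpha$, which is thus the best constant in a theorem of Aistleitner, Berkes and Seip (2015). We obtain the corresponding results for spectral norms of GCD matrices, with applications to series of dilated functions and to large values of the Riemann zeta function. The proofs treat the prime exponents of a random pair from $M$ as random variables.
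\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of G\'al \cite{Gal}, which answered a prize question proposed by Erd\H{o}s, says that every set $M$ of $N\geq3$ positive integers satisfies
\[
\sum_{m,n\in M}\frac{\gcd(m,n)}{\lcm(m,n)}\ll N(\log\log N)^2,
\]
and that this order is attained. One can guess the answer by letting $M$ consist of the divisors of a moderately high power of $\prod_{p\leq y}p$. The prime exponents of a random element of $M$ are then independent, so the sum factorizes. After division by $N$, each prime contributes about $\sum_{j\in\Z}p^{-|j|}$. The product of these numbers has order $(\log y)^2$, and $\log y$ is close to $\log\log N$.

Questions in metric Diophantine approximation, in the theory of dilated functions and in that of the Riemann zeta function lead to the more general quantity
\[
\Gamma_\alpha(N)=\frac1N\sup_{|M|=N}\ \sum_{m,n\in M}\left(\frac{\gcd(m,n)}{\lcm(m,n)}\right)^{\alpha},\qquad 0<\alpha\leq1 .
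\]
Its companion $\Lambda_\alpha(N)$ is the supremum, over the same sets, of the largest eigenvalue of the $N\times N$ matrix formed by the summands. G\'al's problem is to find how these quantities grow.

Sharp constants are known for two exponents. Lewko and Radziwi\l\l{} \cite{LR} showed that $\Gamma_1(N)\sim 6e^{2\gamma}\pi^{-2}(\log\log N)^2$. After work of Dyer and Harman \cite{DH}, and the determination of the order of $\log\Gamma_{1/2}(N)$ by Bondarenko and Seip \cite{BS15,BS17}, de la Bret\`eche and Tenenbaum \cite{BT} proved that
\begin{equation}\label{eq:half}
\log\Gamma_{1/2}(N)\sim2\sqrt2\,\sqrt{\frac{\log N\,\log\log\log N}{\log\log N}} .
\end{equation}

Less was known for the other exponents. For $0<\alpha<1/2$, Bondarenko, Hilberdink and Seip \cite{BHS} obtained a bound
\begin{equation}\label{eq:BHS}
\Gamma_\alpha(N)\ll N^{1-2\alpha}(\log N)^{b(\alpha)}.
\end{equation}
They showed by an example that it is optimal apart from the value of $b(\alpha)$, which remained undetermined. For $1/2<\alpha<1$, Aistleitner, Berkes and Seip \cite{ABS} proved that
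\begin{equation}\label{eq:ABS}
\log\Gamma_\alpha(N)\asymp\cL(N),\qquad\text{where}\quad \cL(N)=\frac{(\log N)^{1-\alpha}}{(\log\log N)^{\alpha}} .
\end{equation}
Another proof of the upper bound is in \cite{LR}, and further lower bounds are in \cite{BS18a,DW}. As far as we know, the ratio of the two sides of \eqref{eq:ABS} had not been shown to converge for any $\alpha$.

This paper settles both questions. Theorem \ref{thm:small} shows that the best exponent in \eqref{eq:BHS} is $b(\alpha)=2\alpha$, and gives asymptotic formulas for $\Gamma_\alpha(N)$ and $\Lambda_\alpha(N)$ themselves. Theorem \ref{thm:large} turns \eqref{eq:ABS} into an asymptotic formula.

Our argument resembles the treatment by Bostan, Marynych and Raschel \cite{BMR} of the least common multiple of uniform random integers. In their argument the exponents of the small primes become independent random variables. The probability that a large prime $p$ divides two of the integers is summable over $p$, so the large primes make no difference between the lcm and the product. The limit is therefore an Euler product multiplied by a factor that records only the sizes of the integers.

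We work with a random pair drawn from an unknown, nearly extremal set. For $\alpha<1/2$ the main step is Lemma \ref{lem:large}. It finds a rational number $z$ such that the probability that a prime $p$ occurs in both $m/z$ and $n/z$ is again summable. We obtain $z$ by the minimal counterexample method of Green and Walker \cite{GW}, which grew out of the GCD graphs of Koukoulopoulos and Maynard \cite{KM}. The small primes are separated by the tensorization argument familiar from the inequalities of Bonami and Beckner \cite{Beckner}. It shows that nothing is lost by making their exponents independent. For $\alpha>1/2$ all primes can be treated in this second way, and the size of the set is measured by the entropy of the exponents.

Two recent papers study neighbouring questions. Gou \cite{Gou} considers higher-dimensional versions of the problem in \cite{GW}, and Hauke-Treuer and Munsch \cite{HM} consider GCD sums of integers without small prime factors.

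The following notation is used throughout. The letter $p$ denotes a prime, and $\lambda_p(r)\in\Z$ is the exponent of $p$ in a positive rational number $r\in\Qp$. We put
\[
H(r)=\prod_pp^{|\lambda_p(r)|},\qquad K(r)=H(r)^{-\alpha},
\]
so that $H(m/n)=\lcm(m,n)/\gcd(m,n)$ for positive integers $m,n$. For finitely supported real functions on $\Qp$ we write
\[
Q(f,g)=\sum_{m,n}f(m)g(n)K(m/n),\qquad Q(f)=Q(f,f).
\]
Since $Q$ is invariant under dilations, sets of positive rationals may be allowed in the definitions of $\Gamma_\alpha$ and $\Lambda_\alpha$. In particular, $\Lambda_\alpha(N)$ is the supremum of $Q(f)/\|f\|_2^2$ over nonzero $f\geq0$ with $|\supp f|\leq N$. Implied constants may depend on $\alpha$.

\section{Main results}\label{sec:main}

Let $\cX$ be the set of finitely supported probability laws $x=(x_i)_{i\in\Z}$. For $0<\alpha<1/2$ define
\begin{equation}\label{eq:S}
\kappa_p=\sup_{x\in\cX}\sum_{i,j\in\Z}\frac{(x_ix_j)^{1-\alpha}}{p^{\alpha|i-j|}},\qquad
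S_\alpha=\prod_p\Big(1-\frac1p\Big)^{4\alpha}\kappa_p .
\end{equation}

\begin{proposition}\label{prop:S}
For $0<\alpha<1/2$ we have
\[
0\leq\kappa_p-\Big(\frac{p+1}{p-1}\Big)^{2\alpha}\ll p^{2\alpha-2}.
\]
Consequently the product $S_\alpha$ converges, and $S_\alpha\geq\zeta(2)^{-2\alpha}$.
\end{proposition}

All statements of this section are proved in Section \ref{sec:proofs}. The product $S_\alpha$ governs G\'al's problem below the exponent $1/2$.

\begin{theorem}\label{thm:small}
Let $0<\alpha<1/2$. As $N\to\infty$,
\[
\Gamma_\alpha(N)\sim\frac{S_\alpha}{(1-\alpha)^2}\,N^{1-2\alpha}(\log N)^{2\alpha},\qquad
\Lambda_\alpha(N)\sim\frac{S_\alpha}{1-2\alpha}\,N^{1-2\alpha}(\log N)^{2\alpha}.
\]
\end{theorem}

\begin{remark}
The first constant has the same structure as the limits in \cite{BMR}. Its factor $(1-\alpha)^{-2}$ equals $\E(U_1U_2)^{-\alpha}$, with $U_1,U_2$ independent and uniform on $[0,1]$. For large $p$, a nearly optimal law in \eqref{eq:S} is
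\begin{equation}\label{eq:twosided}
x_i=\frac{p-1}{p+1}\,p^{-|i|}.
\end{equation}
This is the law of the difference of two independent geometric variables, that is, the limiting law of the exponent of $p$ in a quotient of two random integers. Accordingly, our asymptotically extremal sets consist of the fractions $a/b$ with $ab$ small, modified at the small primes.
\end{remark}

We turn to $1/2<\alpha<1$. For $x\in\cX$ and $t>0$ put
\begin{gather*}
A(x)=2\sum_i\sqrt{x_ix_{i+1}},\qquad \Ent(x)=-\sum_ix_i\log x_i,\\
\Psi(t)=\sup_{x\in\cX}\big(tA(x)-\Ent(x)\big).
\end{gather*}
Since $2-A(x)=\sum_i(\sqrt{x_{i+1}}-\sqrt{x_i})^2$, the function $\Psi$ records the best constants in the logarithmic Sobolev inequalities on $\Z$. It involves neither $\alpha$ nor the primes. Define
\begin{equation}\label{eq:C}
I_\alpha=\int_0^\infty\Psi(v^{-\alpha})\,dv,\qquad
C_\alpha=\frac{(I_\alpha)^{\alpha}}{\alpha^{\alpha}(1-\alpha)^{1-\alpha}} .
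\end{equation}

\begin{proposition}\label{prop:C}
The function $\Psi$ is nondecreasing and $0\leq\Psi(t)\leq\min(2t,7t^2)$. For $1/2<\alpha<1$ we have $0<C_\alpha<\infty$. Moreover,
\[
C_\alpha\sim2\sqrt2\,\sqrt{\log\frac1{2\alpha-1}}\quad(\alpha\downarrow1/2),\qquad
C_\alpha\sim\frac2{1-\alpha}\quad(\alpha\uparrow1).
\]
\end{proposition}

\begin{theorem}\label{thm:large}
Let $1/2<\alpha<1$. As $N\to\infty$,
\[
\log\Gamma_\alpha(N)\sim\log\Lambda_\alpha(N)\sim C_\alpha\frac{(\log N)^{1-\alpha}}{(\log\log N)^{\alpha}} .
\]
\end{theorem}

\begin{remark}
The factor $2\sqrt2$ in Proposition \ref{prop:C} agrees with \eqref{eq:half}. Lower bounds of this shape for $\alpha$ near $1/2$ appear in \cite{BS18a,DW}. We do not have closed forms for $\kappa_p$ or $\Psi$.
\end{remark}

Aistleitner, Berkes, Seip and Weber \cite{ABSW} showed that condition \eqref{eq:weyl} below ensures the convergence of certain series of dilated functions when $b$ is large, and fails to do so when $b$ is small. Theorem \ref{thm:large} locates the threshold for convergence in norm.

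\begin{corollary}\label{cor:dilated}
Let $1/2<\alpha<1$. Let $F\in L^2(\mathbb R/\Z)$ have mean zero and Fourier coefficients $O(|j|^{-\alpha})$, let $(n_k)_{k\geq3}$ be a strictly increasing sequence of positive integers, and let the real numbers $c_k$ satisfy
\begin{equation}\label{eq:weyl}
\sum_{k\geq3}c_k^2\,e^{b\cL(k)}<\infty .
\end{equation}
If $b>C_\alpha$, then $\sum_kc_kF(n_k\theta)$ converges in $L^2$ and for almost every $\theta$. If $0<b<C_\alpha$, there are such $F$, $(n_k)$ and $(c_k)$ for which the series diverges in $L^2$.
\end{corollary}

A second application, to the Riemann zeta function, is given in the Appendix.

\section{Proofs}\label{sec:proofs}

For a finitely supported sequence $u=(u_i)_{i\in\Z}$ of nonnegative numbers put
\[
B_p(u)=\sum_{i,j}p^{-\alpha|i-j|}u_iu_j .
\]
Since $\sum_iu_iu_{i+d}\leq\|u\|_2^2$ for every $d$, we have
\begin{equation}\label{eq:B2}
B_p(u)\leq\frac{1+p^{-\alpha}}{1-p^{-\alpha}}\,\|u\|_2^2
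\end{equation}
and, uniformly in $x\in\cX$,
\begin{equation}\label{eq:BA}
\log B_p(\sqrt x)=p^{-\alpha}A(x)+O(p^{-2\alpha}).
\end{equation}
Our first lemma is a variant of the concentration lemma in \cite{GW}.

\begin{lemma}\label{lem:conc}
Let $0<\alpha<1/2$ and $q=1/(1-\alpha)$. There are constants $p_0$ and $c_0$, depending only on $\alpha$, with the following property. If $p>p_0$, $\|u\|_q\leq1$ and $B_p(u)\geq1$, then for some $k\in\Z$
\[
\sum_{i\neq k,\ j\neq k}p^{-\alpha|i-j|}u_iu_j\leq c_0\,p^{2\alpha-2}.
\]
\end{lemma}

\begin{proof}
After a translation we may assume that $u_0$ is the largest term. Let $w$ be $u$ with $u_0$ replaced by $0$, and put $t=\|w\|_q^q\leq1-u_0^q$. As $q<2$, we have $\|u\|_2^2\leq u_0^{2-q}$. Hence \eqref{eq:B2} and $B_p(u)\geq1$ force $u_0\to1$ and $t\to0$ as $p\to\infty$, uniformly in $u$.

For large $p$, \eqref{eq:B2} also gives $B_p(w)\leq2\|w\|_q^2=2t^{2-2\alpha}$. By H\"older's inequality,
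\[
\sum_{i\neq0}p^{-\alpha|i|}u_i\leq\Big(\frac2{p-1}\Big)^{\alpha}t^{1-\alpha}.
\]
Since $u_0^2\leq u_0^q\leq1-t$, we obtain
\[
1\leq B_p(u)\leq1-t+2\Big(\frac2{p-1}\Big)^{\alpha}t^{1-\alpha}+2t^{2-2\alpha}.
\]
The last term is at most $t/2$ for large $p$, because $2-2\alpha>1$. It follows that $t\ll1/p$, and so $B_p(w)\ll p^{2\alpha-2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:S}]
With $q=1/(1-\alpha)$, the number $\kappa_p$ is the supremum of $B_p(u)$ over $\|u\|_q=1$. It is finite by \eqref{eq:B2}. From $|i-j|\leq|i|+|j|$ we get
\[
B_p(u)\geq\Big(\sum_ip^{-\alpha|i|}u_i\Big)^2 .
\]
By H\"older's inequality the supremum of the right-hand side is $((p+1)/(p-1))^{2\alpha}$; it is approached by taking $u_i=x_i^{1-\alpha}$ with $x$ a normalized truncation of \eqref{eq:twosided}. This proves the lower bound.

For the upper bound we may assume that $p>p_0$, that $B_p(u)\geq1$ and that $k=0$ in Lemma \ref{lem:conc}. The terms of $B_p(u)$ with $ij=0$ add up to at most $(\sum_ip^{-\alpha|i|}u_i)^2$, and the others to at most $c_0p^{2\alpha-2}$. This proves the upper bound.

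Thus the factor at $p$ in $S_\alpha$ exceeds $(1-p^{-2})^{2\alpha}$ by a nonnegative quantity $O(p^{2\alpha-2})$, which is summable over $p$.
\end{proof}

We next set up the reduction that is common to both theorems. Fix $N$ and $0<\varepsilon<1$, and put
\[
q=\frac2{1+\varepsilon},\qquad
\kappa_p(\varepsilon)=\sup_{\|u\|_q\leq1}B_p(u),\qquad
\nu(f)=|\supp f|^{\varepsilon/2}\,\|f\|_2 .
\]
Let $\cF$ be either the class of all nonzero functions $f\geq0$ on $\Qp$ with $|\supp f|\leq N$, or the class of indicator functions among these. For $y\geq1$ let
\[
G_y=\{r\in\Qp:\lambda_p(r)=0\text{ for all }p\leq y\},
\]
let $\cF_y$ consist of the members of $\cF$ supported in $G_y$, and put
\[
R_y=\sup_{f\in\cF_y}\frac{Q(f)}{\nu(f)^2}.
\]
Distinct $m,n\in G_y$ satisfy $K(m/n)\leq y^{-\alpha}$, and therefore
\begin{equation}\label{eq:trivial}
R_y\leq1+Ny^{-\alpha}.
\end{equation}
Since $G_1=\Qp$, the two choices of $\cF$ give, respectively,
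\begin{equation}\label{eq:reduce}
\Lambda_\alpha(N)\leq N^{\varepsilon}R_1\qquad\text{and}\qquad\Gamma_\alpha(N)\leq N^{\varepsilon}R_1 .
\end{equation}

\begin{lemma}\label{lem:slice}
Let $f\in\cF$ and let $p$ be a prime. Put $f_i=f\1_{\{\lambda_p=i\}}$ and $u_i=\nu(f_i)/\nu(f)$. Then $\|u\|_q\leq1$ and
\begin{equation}\label{eq:slice}
Q(f_i,f_j)\leq p^{-\alpha|i-j|}\sqrt{Q(f_i)Q(f_j)} .
\end{equation}
Moreover, $R_1\leq R_y\prod_{p\leq y}\kappa_p(\varepsilon)$ for every $y\geq1$.
\end{lemma}

\begin{proof}
We have
\[
u_i^q=\Big(\frac{|\supp f_i|}{|\supp f|}\Big)^{\varepsilon/(1+\varepsilon)}\Big(\frac{\|f_i\|_2^2}{\|f\|_2^2}\Big)^{1/(1+\varepsilon)},
\]
so $\sum_iu_i^q\leq1$ by H\"older's inequality.

The form $Q$ is positive semidefinite. Indeed, as in \cite{ABS}, take independent random points $\omega_p$ of the unit circle, the density of $\omega_p$ being the Poisson kernel with parameter $p^{-\alpha}$. Then $\E\omega_p^j=p^{-\alpha|j|}$, and so
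\[
Q(g)=\E\Big|\sum_mg(m)\prod_p\omega_p^{\lambda_p(m)}\Big|^2 .
\]
The functions $g_i(r)=f_i(p^ir)$ are supported in $\{\lambda_p=0\}$. They satisfy $Q(g_i)=Q(f_i)$ and $Q(f_i,f_j)=p^{-\alpha|i-j|}Q(g_i,g_j)$. Thus \eqref{eq:slice} follows from the Cauchy--Schwarz inequality for $Q$.

If $f\in\cF_{p-1}$, then every nonzero $g_i$ belongs to $\cF_p$, so $Q(f_i)\leq R_pu_i^2\nu(f)^2$. Summing \eqref{eq:slice} over $i,j$ gives $Q(f)\leq R_pB_p(u)\nu(f)^2$. Hence $R_{p-1}\leq\kappa_p(\varepsilon)R_p$, and the last assertion follows by iteration.
\end{proof}

For $\alpha<1/2$ we shall take $\varepsilon=1-2\alpha$, so that $q=1/(1-\alpha)$ and $\kappa_p(\varepsilon)=\kappa_p$. The next lemma says that the large primes may then be treated as if they never occurred in both members of a pair. It is essential that the error does not depend on $N$.

\begin{lemma}\label{lem:large}
Let $0<\alpha<1/2$ and $\varepsilon=1-2\alpha$. Let $y\geq p_0$ be so large that $\delta_y=c_0\sum_{p>y}p^{2\alpha-2}<1$. Then
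\[
(1-\delta_y)R_y\leq\sup_{f\in\cF_y}\frac1{\nu(f)^2}\Big(\sum_mf(m)K(m)\Big)^2 .
\]
\end{lemma}

\begin{proof}
Let $0<R<R_y$. Among the functions $f\in\cF_y$ with $Q(f)>R\nu(f)^2$, choose one whose support has the fewest elements. Let $(X,X')$ be a random pair with law
\begin{equation}\label{eq:pair}
\P\{X=m,\ X'=n\}=\frac{f(m)f(n)K(m/n)}{Q(f)} .
\end{equation}
We claim that for every $p>y$ there is an integer $k_p$ such that
\begin{equation}\label{eq:both}
\P\{\lambda_p(X)\neq k_p\text{ and }\lambda_p(X')\neq k_p\}\leq c_0\,p^{2\alpha-2}.
\end{equation}

If $\lambda_p$ is constant on $\supp f$, take that constant as $k_p$. Otherwise every $f_i$ in Lemma \ref{lem:slice} has a smaller support than $f$. By minimality,
\[
Q(f_i)\leq R\nu(f_i)^2\leq u_i^2\,Q(f).
\]
Now \eqref{eq:slice} gives
\[
\P\{\lambda_p(X)=i,\ \lambda_p(X')=j\}\leq p^{-\alpha|i-j|}u_iu_j .
\]
Summing over $i,j$ shows that $B_p(u)\geq1$. So Lemma \ref{lem:conc} applies and yields \eqref{eq:both}.

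As $\supp f$ is finite, only finitely many $k_p$ are nonzero, and $z=\prod_{p>y}p^{k_p}$ belongs to $G_y$. By \eqref{eq:both}, with probability at least $1-\delta_y$ no prime occurs in both $X/z$ and $X'/z$. On this event $K(X/X')=K(X/z)K(X'/z)$. Therefore
\[
(1-\delta_y)R\,\nu(f)^2\leq(1-\delta_y)Q(f)\leq\Big(\sum_mf(m)K(m/z)\Big)^2 .
\]
The function $m\mapsto f(zm)$ lies in $\cF_y$ and has the same value of $\nu$ as $f$. Letting $R\to R_y$ finishes the proof.
\end{proof}

List the elements of $G_y$ as $b_1,b_2,\ldots$ so that $h_j=H(b_j)$ is nondecreasing, and put
\[
D_y=\prod_{p\leq y}\Big(1-\frac1p\Big)^2\prod_{p>y}\Big(1-\frac1{p^2}\Big).
\]

\begin{lemma}\label{lem:count}
For fixed $y\geq1$ and $0<s<1$,
\[
\sum_{j\leq n}h_j^{-s}\sim\frac{n^{1-s}(D_y\log n)^{s}}{1-s},\qquad n\to\infty .
\]
\end{lemma}

\begin{proof}
For $\operatorname{Re}w>1$,
\[
\sum_{r\in G_y}H(r)^{-w}=\prod_{p>y}\frac{1+p^{-w}}{1-p^{-w}}=\zeta(w)^2\prod_{p\leq y}(1-p^{-w})^2\prod_{p>y}(1-p^{-2w}).
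\]
Thus the number of $r\in G_y$ with $H(r)=n$ is the Dirichlet convolution of the divisor function $\tau$ with a function $g$ satisfying $\sum|g(n)|/n<\infty$ and $\sum g(n)/n=D_y$. Since $\sum_{n\leq Y}\tau(n)\sim Y\log Y$, dominated convergence gives
\[
\#\{j:h_j\leq Y\}\sim D_yY\log Y .
\]
Hence $h_j\sim j/(D_y\log j)$, and the lemma follows by summation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Take $\varepsilon=1-2\alpha$. By Proposition \ref{prop:S},
\begin{equation}\label{eq:limS}
D_y^{2\alpha}\prod_{p\leq y}\kappa_p\longrightarrow S_\alpha,\qquad y\to\infty .
\end{equation}

We begin with the upper bounds. Fix a large $y$, and let $f\in\cF_y$ have a support of size $n\leq N$. By the Cauchy--Schwarz inequality,
\[
\frac1{\nu(f)^2}\Big(\sum_mf(m)K(m)\Big)^2\leq n^{2\alpha-1}\sum_{j\leq n}h_j^{-2\alpha}.
\]
If $f$ is an indicator function, the left-hand side is at most $(n^{\alpha-1}\sum_{j\leq n}h_j^{-\alpha})^2$. By Lemma \ref{lem:count}, the maxima of these two bounds over $n\leq N$ are asymptotic to
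\[
\frac{(D_y\log N)^{2\alpha}}{1-2\alpha}\qquad\text{and}\qquad\frac{(D_y\log N)^{2\alpha}}{(1-\alpha)^2},
\]
respectively. Combining this with \eqref{eq:reduce} and Lemmas \ref{lem:slice} and \ref{lem:large}, we get
\[
\limsup_{N\to\infty}\frac{\Gamma_\alpha(N)}{N^{1-2\alpha}(\log N)^{2\alpha}}\leq\frac{D_y^{2\alpha}\prod_{p\leq y}\kappa_p}{(1-\delta_y)(1-\alpha)^2}.
\]
The same holds for $\Lambda_\alpha$ with $1-2\alpha$ in place of $(1-\alpha)^2$. Letting $y\to\infty$ and using \eqref{eq:limS} gives both upper bounds.

For the lower bounds, fix $y$ and laws $x^{(p)}\in\cX$ for $p\leq y$. Let $\mu$ be the law of $\prod_{p\leq y}p^{\xi_p}$, where the $\xi_p$ are independent with laws $x^{(p)}$. In what follows $d$ and $d'$ range over the finite support of $\mu$. By independence,
\[
\Sigma:=\sum_{d,d'}K(d/d')\big(\mu(d)\mu(d')\big)^{1-\alpha}=\prod_{p\leq y}\sum_{i,j}\frac{(x^{(p)}_ix^{(p)}_j)^{1-\alpha}}{p^{\alpha|i-j|}},
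\]
and this can be made arbitrarily close to $\prod_{p\leq y}\kappa_p$.

Put $n_d=\lfloor\mu(d)N\rfloor$. The numbers $db_j$ with $j\leq n_d$ are distinct and form a set $M$ with $|M|\leq N$. We have
\[
K\Big(\frac{db_j}{d'b_l}\Big)=K(d/d')K(b_j/b_l)\geq K(d/d')\,h_j^{-\alpha}h_l^{-\alpha}.
\]
Hence every $f\geq0$ supported in $M$ satisfies
\begin{equation}\label{eq:lower}
Q(f)\geq\sum_{d,d'}K(d/d')\,a_da_{d'},\qquad\text{where}\quad a_d=\sum_{j\leq n_d}f(db_j)h_j^{-\alpha}.
\end{equation}

For $f=\1_M$, Lemma \ref{lem:count} gives $a_d\sim(\mu(d)N)^{1-\alpha}(D_y\log N)^{\alpha}/(1-\alpha)$. Enlarging $M$ to exactly $N$ elements only increases $Q(\1_M)$. Thus \eqref{eq:lower} yields
\[
\Gamma_\alpha(N)\geq(1+o(1))\frac{\Sigma D_y^{2\alpha}}{(1-\alpha)^2}N^{1-2\alpha}(\log N)^{2\alpha}.
\]
For the spectral norm take
\[
f(db_j)=\mu(d)^{1/2}\,h_j^{-\alpha}\Big(\sum_{l\leq n_d}h_l^{-2\alpha}\Big)^{-1/2}.
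\]
Then $\|f\|_2=1$ and $a_d\sim\mu(d)^{1-\alpha}N^{1/2-\alpha}(D_y\log N)^{\alpha}/\sqrt{1-2\alpha}$. So \eqref{eq:lower} gives the same lower bound for $\Lambda_\alpha(N)$, with $1-2\alpha$ in place of $(1-\alpha)^2$. It remains to optimize the laws $x^{(p)}$, let $y\to\infty$ and use \eqref{eq:limS}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:C}]
Since $0\leq A\leq2$ and $\Ent\geq0$, the function $\Psi$ is nondecreasing and $\Psi(t)\leq2t$. The uniform law on $k$ consecutive integers gives $\Psi(t)\geq2t(1-1/k)-\log k$. Hence $\Psi\geq0$, and $\Psi(t)\sim2t$ as $t\to\infty$.

Let $x\in\cX$, translated so that $x_0$ is its largest term, and put $\theta=1-x_0$. Separating the two terms of $A(x)$ that contain $x_0$, we find
\[
A(x)\leq2\sqrt{2\theta}+2\theta\leq5\sqrt\theta .
\]
Also $\Ent(x)\geq\log(1/x_0)\geq\theta$. So $tA(x)-\Ent(x)\leq5t\sqrt\theta-\theta\leq7t^2$. These bounds show that $0<I_\alpha<\infty$ for $1/2<\alpha<1$.

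Now let $t$ be small. If $tA(x)-\Ent(x)>0$, then $0<\sqrt\theta<5t$. Since $x_i\leq\theta$ for $i\neq0$, we have $\Ent(x)\geq\theta\log(1/\theta)\geq2\theta\log(1/(5t))$. Consequently
\[
tA(x)-\Ent(x)\leq2t\sqrt{2\theta}-2\theta\Big(\log\frac1{5t}-t\Big)\leq\frac{t^2}{\log(1/(5t))-t}.
\]
On the other hand, the law $(\theta/2,1-\theta,\theta/2)$ with $\theta=t^2/(2\log^2t)$ satisfies $tA\sim2t^2/\log(1/t)$ and $\Ent\sim t^2/\log(1/t)$. Therefore $\Psi(t)\sim t^2/\log(1/t)$ as $t\to0$.

The behaviour of $\Psi$ at $0$ gives, as $\alpha\downarrow1/2$,
\[
I_\alpha\sim\int_e^\infty\frac{v^{-2\alpha}}{\alpha\log v}\,dv\sim2\log\frac1{2\alpha-1}.
\]
Its behaviour at infinity gives $I_\alpha\sim\int_0^12v^{-\alpha}dv=2/(1-\alpha)$ as $\alpha\uparrow1$. Substituting in \eqref{eq:C} completes the proof.
\end{proof}

On the scale of Theorem \ref{thm:large} there is no difference between $\Gamma_\alpha$ and $\Lambda_\alpha$. A comparison of this kind is known from \cite{ABS}; we include a short proof.

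\begin{lemma}\label{lem:compare}
We have $\Gamma_\alpha(N)\leq\Lambda_\alpha(N)\leq2(1+\log N)\Gamma_\alpha(N)$.
\end{lemma}

\begin{proof}
The first inequality is clear. If $|M|=j\leq N$, there is a set of size $N$ containing $\lfloor N/j\rfloor\geq N/(2j)$ disjoint dilates of $M$. Hence $Q(\1_M)\leq2j\,\Gamma_\alpha(N)$.

Let $f\geq0$ take the values $a_1\geq\cdots\geq a_N$ at $N$ points and vanish elsewhere. Put $a_{N+1}=0$. Then $f=\sum_j(a_j-a_{j+1})\1_{M_j}$ with $|M_j|=j$. As $\sqrt Q$ is a seminorm,
\[
\sqrt{\frac{Q(f)}{2\Gamma_\alpha(N)}}\leq\sum_{j\leq N}(a_j-a_{j+1})\sqrt j\leq\sum_{j\leq N}\frac{a_j}{\sqrt j}\leq\sqrt{1+\log N}\,\|f\|_2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
By Lemma \ref{lem:compare} it is enough to treat $\Lambda_\alpha$. Write $I=I_\alpha$ and $\psi(v)=\Psi(v^{-\alpha})$.

We start with the upper bound. For $x\in\cX$ and $q=2/(1+\varepsilon)$, Jensen's inequality gives
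\[
\|\sqrt x\|_q^2=\Big(\sum_{x_i>0}x_i\cdot x_i^{q/2-1}\Big)^{2/q}\geq e^{\varepsilon\Ent(x)}.
\]
Since $\kappa_p(\varepsilon)=\sup_{x\in\cX}B_p(\sqrt x)/\|\sqrt x\|_q^2$, it follows from \eqref{eq:BA} that
\[
\log\kappa_p(\varepsilon)\leq\varepsilon\,\Psi(p^{-\alpha}/\varepsilon)+O(p^{-2\alpha}).
\]
Apply \eqref{eq:reduce} and Lemma \ref{lem:slice} with $\varepsilon=P^{-\alpha}$, where $P>1$, and let $y\to\infty$ using \eqref{eq:trivial}. As $\sum p^{-2\alpha}$ converges, we obtain
\begin{equation}\label{eq:upper}
\log\Lambda_\alpha(N)\leq P^{-\alpha}\Big(\log N+\sum_p\psi(p/P)\Big)+O(1).
\end{equation}

Fix $0<\delta<1$ and let $P\to\infty$. Since $\psi$ is monotone, the prime number theorem gives
\[
\sum_{\delta P<p\leq P/\delta}\psi(p/P)=\Big(\int_\delta^{1/\delta}\psi(v)\,dv+o(1)\Big)\frac P{\log P}.
\]
By Proposition \ref{prop:C} and Chebyshev's bound, the other primes contribute
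\[
\ll\sum_{p\leq\delta P}(P/p)^{\alpha}+\sum_{p>P/\delta}(P/p)^{2\alpha}\ll(\delta^{1-\alpha}+\delta^{2\alpha-1})\frac P{\log P}.
\]
Hence $\sum_p\psi(p/P)\sim IP/\log P$. With $P=c\log N\log\log N$ and $c>0$ fixed, \eqref{eq:upper} becomes
\[
\log\Lambda_\alpha(N)\leq\big(c^{-\alpha}(1+cI)+o(1)\big)\cL(N).
\]
For $c=\alpha/((1-\alpha)I)$ the coefficient equals $C_\alpha$.

We now prove the lower bound. Fix $0<\eta<\min(1,I)$. Choose $0<v_0<\cdots<v_J$ with
\[
\sum_{l=1}^J(v_l-v_{l-1})\psi(v_l)>I-\eta,
\]
which is possible because $\psi$ is monotone and integrable. For $v\in(v_{l-1},v_l]$ let $x(v)\in\cX$ be a law, depending only on $l$, that nearly attains the supremum defining $\psi(v_l)$. For $v\notin(v_0,v_J]$ let $x(v)$ be the point mass at $0$. Put
\[
\mathcal A=\int_0^\infty v^{-\alpha}A(x(v))\,dv,\qquad
\mathcal H=\int_0^\infty\Ent(x(v))\,dv .
\]
Since $v^{-\alpha}\geq v_l^{-\alpha}$ on the $l$th interval, the laws can be chosen so that $\mathcal A-\mathcal H\geq I-\eta$. In particular $\mathcal A>0$, so they are not all point masses, and $\mathcal H>0$. The weighted inequality between the arithmetic and geometric means gives
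\begin{equation}\label{eq:amgm}
\mathcal A\geq(I-\eta)+\mathcal H\geq\Big(\frac{I-\eta}{\alpha}\Big)^{\alpha}\Big(\frac{\mathcal H}{1-\alpha}\Big)^{1-\alpha}.
\end{equation}
These choices are now fixed, and implied constants may depend on them.

Put $P=(1-\eta)\mathcal H^{-1}\log N\log\log N$ and $x^{(p)}=x(p/P)$. Let $\mu$ be the law of $\prod_pp^{\xi_p}$, where the $\xi_p$ are independent with laws $x^{(p)}$, and let $f=\sqrt\mu$. Then $f$ has finite support, $\|f\|_2=1$ and $Q(f)=\prod_pB_p(\sqrt{x^{(p)}})$. By \eqref{eq:BA} and the prime number theorem,
\begin{equation}\label{eq:Qf}
\log Q(f)\sim\mathcal A\,\frac{P^{1-\alpha}}{\log P}\sim(1-\eta)^{1-\alpha}\mathcal A\,\mathcal H^{\alpha-1}\cL(N).
\end{equation}

It remains to reduce the support of $f$ to at most $N$ points. Let $(X,X')$ have the law \eqref{eq:pair}. The pairs $(\lambda_p(X),\lambda_p(X'))$ are independent, and
\[
\P\{\lambda_p(X)=i,\ \lambda_p(X')=j\}=\frac{p^{-\alpha|i-j|}\sqrt{x^{(p)}_ix^{(p)}_j}}{B_p(\sqrt{x^{(p)}})}.
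\]
Thus $\lambda_p(X)$ lies in the support of $x^{(p)}$, and $\P\{\lambda_p(X)=i\}=x^{(p)}_i+O(p^{-\alpha})$. Only finitely many different laws are involved, so
\[
-\log\mu(X)=-\sum_{v_0P<p\leq v_JP}\log x^{(p)}_{\lambda_p(X)}
\]
is a sum of $O(\log N)$ independent and uniformly bounded variables. Its variance is $O(\log N)$, and its mean is
\[
\sum_{v_0P<p\leq v_JP}\big(\Ent(x^{(p)})+O(p^{-\alpha})\big)\sim\mathcal H\frac P{\log P}\sim(1-\eta)\log N .
\]
By Chebyshev's inequality, $\mu(X)\geq1/N$ with probability $1-o(1)$. By symmetry the same is true of $X'$.

The function $g=f\1_{\{\mu\geq1/N\}}$ is supported on at most $N$ points, satisfies $\|g\|_2\leq1$, and has
\[
Q(g)=Q(f)\,\P\{\mu(X)\geq1/N,\ \mu(X')\geq1/N\}\sim Q(f).
\]
Hence \eqref{eq:Qf} and \eqref{eq:amgm} give
\[
\liminf_{N\to\infty}\frac{\log\Lambda_\alpha(N)}{\cL(N)}\geq\frac{(1-\eta)^{1-\alpha}(I-\eta)^{\alpha}}{\alpha^{\alpha}(1-\alpha)^{1-\alpha}} .
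\]
The right-hand side tends to $C_\alpha$ as $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dilated}]
By Parseval's identity,
\[
\Big|\int_0^1F(m\theta)\overline{F(n\theta)}\,d\theta\Big|\ll\sum_{\substack{j,l\geq1\\ jm=ln}}(jl)^{-\alpha}=\zeta(2\alpha)K(m/n).
\]
So for any set $J$ of indices in the block $(2^l,2^{l+1}]$, where $l\geq1$,
\[
\Big\|\sum_{k\in J}c_kF(n_k\,\cdot)\Big\|_2^2\ll\Lambda_\alpha(2^l)\sum_{k\in J}c_k^2 .
\]
Split each initial segment of the block into at most $l+1$ dyadic intervals of different lengths, as in the Rademacher--Menshov inequality. The maximum of the moduli of the partial sums within the block then has squared norm
\[
\ll l^2\Lambda_\alpha(2^l)\sum_{2^l<k\leq2^{l+1}}c_k^2\ll l^2\exp\big((C_\alpha-b+o(1))\cL(2^l)\big).
\]
If $b>C_\alpha$ these norms are summable over $l$, which gives both kinds of convergence.

If $b<C_\alpha$, take $F(\theta)=\sum_{j\geq1}j^{-\alpha}\sin(2\pi j\theta)$. The integral above then equals $\frac12\zeta(2\alpha)K(m/n)$. On the $l$th block we can therefore choose distinct $n_k$ and real $c_k$ such that the sum over the block has norm $1$, while $\sum c_k^2\ll1/\Lambda_\alpha(2^l)$. After ordering and dilating the successive blocks, the sequence $(n_k)$ is increasing. Condition \eqref{eq:weyl} holds by Theorem \ref{thm:large}, but the partial sums do not form a Cauchy sequence in $L^2$.
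\end{proof}

\appendix

\section{On large values of the Riemann zeta function}

Let $1/2<\alpha<1$. Montgomery \cite{Mon} proved that the maximum of $\log|\zeta(\alpha+it)|$ on $[0,T]$ is $\gg\cL(T)$. The constant was improved in \cite{Ais,BS18a,DW} by means of large GCD sums. Theorem \ref{thm:large} gives the following value.

\begin{theorem}
For fixed $1/2<\alpha<1$ and $T\to\infty$,
\[
\max_{0\leq t\leq T}\log|\zeta(\alpha+it)|\geq\Big(\frac{C_\alpha}2+o(1)\Big)\frac{(\log T)^{1-\alpha}}{(\log\log T)^{\alpha}} .
\]
\end{theorem}

The passage from GCD sums to $\zeta$ is the resonance argument of \cite{Ais,BS17,BS18b,BT}, and only its input is new. By the upper bound in Theorem \ref{thm:large}, no choice of the set $M$ below gives a larger constant through its GCD sum. We do not claim that $C_\alpha/2$ is the true constant for $\zeta$; see \cite{Lam} for the conjectured one.

\begin{proof}
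Let $\zeta^*$ be the maximum of $|\zeta(\alpha+it)|$ on $[0,T]$, which is also its maximum on $[-T,T]$. Fix $0<\eta<1$ and put
\[
N=\lfloor T^{1-\eta}\rfloor,\qquad L=\sqrt{\eta\log T},\qquad V=T/\log T .
\]
By Theorem \ref{thm:large} it suffices to show that $(\zeta^*+1)^2\gg\Gamma_\alpha(N)$.

Let $w(n)=\exp(-(\log n)^2/(2L^2))$ and
\[
Z(t)=\sum_{n\geq1}\frac{w(n)}{n^{\alpha+it}}=\frac L{i\sqrt{2\pi}}\int_{1-i\infty}^{1+i\infty}\zeta(\alpha+it+z)e^{L^2z^2/2}\,dz .
\]
Moving the line to $\operatorname{Re}z=0$, across the pole at $z=1-\alpha-it$, gives
\begin{equation}\label{eq:Z}
Z(t)=\frac L{\sqrt{2\pi}}\int_{\mathbb R}\zeta(\alpha+it+iu)e^{-L^2u^2/2}\,du+O\big(LT^{\eta/8}e^{-L^2t^2/2}\big).
\end{equation}
Since $\zeta(\alpha+it)\ll1+|t|$, the first term is $O(\zeta^*+1)$ for $|t|\leq T/2$ and $O(1+|t|)$ for all $t$.

Choose $M$ with $|M|=N$ and $Q(\1_M)\geq N\Gamma_\alpha(N)/2$. Let $M_j$ be the set of $m\in M$ with $j\leq V\log m<j+1$, put $r_j=|M_j|^{1/2}$, and define the measure
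\[
d\sigma(t)=\Big|\sum_jr_je^{ijt/V}\Big|^2e^{-t^2/(2V^2)}\frac{dt}{V\sqrt{2\pi}} .
\]
Its total mass is $\sum_{j,k}r_jr_ke^{-(j-k)^2/2}\ll N$, and $\sum_jr_j\leq N$. Hence \eqref{eq:Z} gives
\[
\int|Z|^2d\sigma\ll N(\zeta^*+1)^2+N^2T^2e^{-(\log T)^2/8}+\frac{N^2LT^{\eta/4}}V\ll N(\zeta^*+1)^2 .
\]

On the other hand,
\[
\int|Z|^2d\sigma=\sum_{a,b\geq1}\frac{w(a)w(b)}{(ab)^{\alpha}}\sum_{j,k}r_jr_k\exp\Big(-\frac12\Big(j-k-V\log\frac ab\Big)^2\Big).
\]
All terms are nonnegative. Keep those with $\gcd(a,b)=1$ and $ab\leq e^L$, for which $w(a)w(b)\geq e^{-1/2}$. The number of $(m,n)\in M_j\times M_k$ with $m/n=a/b$ is at most $\min(r_j^2,r_k^2)\leq r_jr_k$. If there is such a pair, then $|j-k-V\log(a/b)|<1$. Therefore, for any fixed $\alpha'\in(1/2,\alpha)$,
\[
e\int|Z|^2d\sigma\geq\sum_{\substack{m,n\in M\\ H(m/n)\leq e^L}}K(m/n)\geq Q(\1_M)-e^{-(\alpha-\alpha')L}N\Gamma_{\alpha'}(N).
\]
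By Theorem \ref{thm:large} we have $\log\Gamma_{\alpha'}(N)=o(L)$, so the last term is $o(N)$. Comparing the two estimates gives $(\zeta^*+1)^2\gg\Gamma_\alpha(N)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ais} C. Aistleitner, Lower bounds for the maximum of the Riemann zeta function along vertical lines, \emph{Math. Ann.} 365 (2016), 473--496.

\bibitem{ABS} C. Aistleitner, I. Berkes and K. Seip, GCD sums from Poisson integrals and systems of dilated functions, \emph{J. Eur. Math. Soc.} 17 (2015), 1517--1546.

\bibitem{ABSW} C. Aistleitner, I. Berkes, K. Seip and M. Weber, Convergence of series of dilated functions and spectral norms of GCD matrices, \emph{Acta Arith.} 168 (2015), 221--246.

\bibitem{Beckner} W. Beckner, Inequalities in Fourier analysis, \emph{Ann. of Math.} 102 (1975), 159--182.

\bibitem{BHS} A. Bondarenko, T. Hilberdink and K. Seip, G\'al-type GCD sums beyond the critical line, \emph{J. Number Theory} 166 (2016), 93--104.

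\bibitem{BS15} A. Bondarenko and K. Seip, GCD sums and complete sets of square-free numbers, \emph{Bull. Lond. Math. Soc.} 47 (2015), 29--41.

\bibitem{BS17} A. Bondarenko and K. Seip, Large greatest common divisor sums and extreme values of the Riemann zeta function, \emph{Duke Math. J.} 166 (2017), 1685--1701.

\bibitem{BS18a} A. Bondarenko and K. Seip, Note on the resonance method for the Riemann zeta function, in \emph{50 Years with Hardy Spaces}, Oper. Theory Adv. Appl. 261, Birkh\"auser, 2018, 121--139.

\bibitem{BS18b} A. Bondarenko and K. Seip, Extreme values of the Riemann zeta function and its argument, \emph{Math. Ann.} 372 (2018), 999--1015.

\bibitem{BMR} A. Bostan, A. Marynych and K. Raschel, On the least common multiple of several random integers, \emph{J. Number Theory} 204 (2019), 113--133.

\bibitem{BT} R. de la Bret\`eche and G. Tenenbaum, Sommes de G\'al et applications, \emph{Proc. Lond. Math. Soc.} 119 (2019), 104--134.

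\bibitem{DW} Z. Dong and B. Wei, On large values of $|\zeta(\sigma+it)|$, preprint, 2021.

\bibitem{DH} T. Dyer and G. Harman, Sums involving common divisors, \emph{J. London Math. Soc.} 34 (1986), 1--11.

\bibitem{Gal} I. S. G\'al, A theorem concerning Diophantine approximations, \emph{Nieuw Arch. Wiskunde} 23 (1949), 13--38.

\bibitem{Gou} H. Gou, Extremal problems for GCDs and LCMs in higher dimensions, arXiv:2604.21122.

\bibitem{GW} B. Green and A. Walker, Extremal problems for GCDs, \emph{Combin. Probab. Comput.} 30 (2021), 922--929.

\bibitem{HM} M. Hauke-Treuer and M. Munsch, Diophantine approximation with restricted denominators, metric gaps, and GCD sums of rough numbers, arXiv:2611.41149.

\bibitem{KM} D. Koukoulopoulos and J. Maynard, On the Duffin--Schaeffer conjecture, \emph{Ann. of Math.} 192 (2020), 251--307.

\bibitem{Lam} Y. Lamzouri, On the distribution of extreme values of zeta and $L$-functions in the strip $1/2<\sigma<1$, \emph{Int. Math. Res. Not.} (2011), 5449--5503.

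\bibitem{LR} M. Lewko and M. Radziwi\l\l, Refinements of G\'al's theorem and applications, \emph{Adv. Math.} 305 (2017), 280--297.

\bibitem{Mon} H. L. Montgomery, Extreme values of the Riemann zeta function, \emph{Comment. Math. Helv.} 52 (1977), 511--518.

\end{thebibliography}

\end{document}
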